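\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}{\enspace\vrule height5pt depth0pt width5pt\medskip}

\def\dist{{\rm dist}}
\def\PP{{\mathcal P}}
\def\N{{\mathbb N}}

\begin{document}

\title{A short proof of the coarse Menger property of minor excluded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu proved that graphs with an excluded minor satisfy a coarse form of Menger's theorem: given two sets $X$ and $Y$ of vertices, either there are $k$ paths from $X$ to $Y$ pairwise at distance at least $r$, or all such paths are met by a bounded number of balls of radius linear in $r$.
His proof is built on the structure theorem of Robertson and Seymour.

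We give a short proof that uses only the theorems of Menger and Ramsey.
It applies to all finite and infinite graphs with an excluded finite minor, and it shows that radius $36r$ suffices whatever the excluded minor is.
With the help of a known partition theorem, we also recover the versions for weighted graphs and length spaces, in which the number of balls does not depend on $r$.
\end{abstract}

\section{Introduction} \label{sec:intro}

By Menger's theorem, a graph either contains $k$ disjoint paths between two given sets of vertices or has fewer than $k$ vertices that meet all such paths.
Coarse graph theory asks what remains of this duality when the paths have to be far apart and the vertices are replaced by balls of bounded radius.

Let $G$ be a graph.\footnote{Graphs may be infinite, but paths and excluded minors are finite.}
For $S \subseteq V(G)$, we write $N^{\leq r}[S]$ for the set of vertices at distance at most $r$ from $S$.
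A set is \emph{$(k,r)$-centered} if it is covered by at most $k$ balls of radius at most $r$.
An \emph{$X$-$Y$ path} is a path whose first vertex is in $X$ and whose last vertex is in $Y$; it may consist of a single vertex.
It is an \emph{$(\ell,X,Y)$-path} if its ends are at distance at least $\ell$ in $G$.

Albrechtsen, Huynh, Jacobs, Knappe and Wollan \cite{ahjkw} and Georgakopoulos and Papasoglu \cite{gp} conjectured that if there are no $k$ $X$-$Y$ paths pairwise at distance at least $r$, then some $(k-1,O(r))$-centered set meets all $X$-$Y$ paths.
They proved this for $k=2$.
Nguyen, Scott and Seymour disproved the conjecture \cite{nss1}, and then showed that it fails even if the number and the radius of the balls may be arbitrary functions of $k$ and $r$ \cite{nss4}.
They asked whether this weak version holds in every proper minor-closed family.
The case $r=2$ was already known \cite{hnst}.
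Bla\v{z}ej, Pilipczuk and Protopapas \cite{bpp} gave a positive answer for graphs on a fixed surface, and Liu \cite{liu} independently gave one in general.

\begin{theorem}[{\cite[Theorem 1.4]{liu}}] \label{liu}
Every finite graph $H$ admits a function $f$ and an integer $c_H$ with the following property.
Let $G$ be a locally finite $H$-minor free graph, let $X,Y \subseteq V(G)$, and let $k,r \geq 1$ and $\ell \geq 0$ be integers.
Then either there are $k$ $(\ell,X,Y)$-paths pairwise at distance at least $r$, or some $(f(k,r,\ell),c_Hr+\ell)$-centered set meets all $(\ell,X,Y)$-paths.
\end{theorem}

The proofs in \cite{bpp} and \cite{liu}, which are the only ones we know of, both rely on structure theorems from the theory of graph minors and route the paths through a surface with vortices.

\subsection{Main result}

We prove the following strengthening of Theorem \ref{liu} by elementary means.

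\begin{theorem} \label{main}
For every finite graph $H$ there is a function $f:\N^2 \to \N$ with the following property.
Let $G$ be an $H$-minor free graph, let $X,Y \subseteq V(G)$, and let $k,r \geq 1$ and $\ell \geq 0$ be integers.
Then either there are $k$ $(\ell,X,Y)$-paths pairwise at distance at least $r$, or some $(f(k,r),\max\{36r,\ell\})$-centered set meets all $(\ell,X,Y)$-paths.
\end{theorem}

So $c_H$ can be taken to be an absolute constant, $f$ need not depend on $\ell$, and local finiteness is not needed.
For comparison, the general bound in \cite{liu} is $c_H \leq 8\gamma_H+44$, where $\gamma_H$ is a genus parameter that grows with $H$.
Constants smaller than $36$ are known for finite graphs in some special classes, such as $14$ when an apex-graph is excluded \cite{liu} and $1$ on a fixed surface when $\ell=0$ \cite{bpp}.
We do not recover those.

\subsection{Weighted graphs and length spaces}

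Liu also deduces from Theorem \ref{liu} a version for more general spaces, in which the number of balls is independent of $r$.
For completeness we derive this version too.

A \emph{weighted graph} has positive real edge lengths, and it is \emph{locally finite} if its balls are finite.
Its \emph{metric graph} is obtained by making each edge an interval of the given length; we call the metric graph locally finite or $H$-minor free if the weighted graph is.
In a \emph{length space}, paths are rectifiable curves, and the distance between two points is the infimum length of a path joining them.
We allow infinite distances.
A map $\phi$ between metric spaces is an \emph{$(m,a)$-quasi-isometry} if $d(x,y)/m-a \leq d(\phi(x),\phi(y)) \leq m\,d(x,y)+a$ for all $x,y$, and every point of the target is within distance $a$ of the image.

\begin{theorem} \label{spaces}
For every finite graph $H$ and real $m \geq 1$, there are a function $f:\N \to \N$ and a constant $c$ with the following property.
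Let $a \geq 0$, and let $W$ be a locally finite $H$-minor free weighted graph, or a length space with an $(m,a)$-quasi-isometry to a locally finite $H$-minor free metric graph.
Let $X,Y \subseteq W$, let $k \in \N$, and let $r>0$ and $\ell \geq 0$ be real.
Then either there are $k$ $(\ell,X,Y)$-paths pairwise at distance at least $r$, or some $(f(k),c(r+\ell+a))$-centered set meets all $(\ell,X,Y)$-paths.
The same holds, with $\ell=0$, for the $X$-$Y$ paths with distinct ends.
\end{theorem}

This contains \cite[Theorem 1.12]{liu}: take $\ell=0$, or $X=Y$ and distinct ends, or $\ell=\alpha r$, and note that a graph with edge lengths in $(0,1]$ is $(1,1)$-quasi-isometric to its metric graph.
The deduction of Theorem \ref{spaces} from Theorem \ref{main} uses a partition theorem from \cite{cclmst}, which plays no part in the proof of Theorem \ref{main}.

\section{Proof sketch and organization of this paper} \label{sec:sketch}

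Suppose that $G$ has no $K_t$-minor and that no small set of balls meets all $(\ell,X,Y)$-paths.
Menger's theorem then gives many disjoint $X$-$Y$ paths that avoid any prescribed small set of balls (Section \ref{sec:remote}).
Since $K_t$ is excluded, many of these paths are far apart except inside fewer than $t$ balls, which we call hubs (Section \ref{sec:scatter}).
We thus obtain a chain that leads from $X$ through a few hubs to $Y$, in which consecutive terms are joined by many paths that are far apart.
By repeating this while avoiding the earlier hubs, we obtain many chains whose hubs are far from each other.

We would like to take one path along each chain, but paths from different chains may cross.
The key step (Lemma \ref{one_hub}) handles this for hubs that are each joined to a common target.
Pick a random path from each hub to the target.
By Ramsey's theorem, there is one hub such that many of the other chosen paths stay far apart until they either reach the target or have come close to many paths of that hub.
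In the second case they can switch to those paths.
This lets us advance along all the chains together, one hub at a time (Section \ref{sec:hubs}).

Section \ref{sec:prep} contains two standard tools.
Theorem \ref{main} is proved in Section \ref{sec:main} and Theorem \ref{spaces} in Section \ref{sec:quasi}.

\section{Preparation} \label{sec:prep}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and identify a path with its vertex set when convenient.
For a vertex $v$ of a path $P$, the initial and terminal segments of $P$ determined by $v$ are $Pv$ and $vP$.
A set of vertices is \emph{connected} if it induces a non-empty connected subgraph.
Until Section \ref{sec:quasi}, all distances are measured in $G$ and all numerical parameters are nonnegative integers.

A family of sets is \emph{$\rho$-scattered} if no vertex is within distance $\rho$ of two of them, or equivalently, if they are pairwise at distance greater than $2\rho$.
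In particular, scattered sets are disjoint.
Two sets $A$ and $B$ are \emph{$(n,\rho)$-joined} if $A \cap B \neq \emptyset$ or there are $n$ $\rho$-scattered $A$-$B$ paths.

We use Menger's theorem in the following form, which also holds in infinite graphs (see \cite[Section 8.4]{diestel}): if the maximum number of disjoint $A$-$B$ paths is a finite number $\nu$, then some $\nu$ vertices meet all $A$-$B$ paths.

\subsection{Free sets}

The following fact about set mappings is standard \cite{eh,spencer}.

\begin{lemma} \label{free}
Let $d,q \geq 1$ and $n>2dq^3$.
For all $i,j \in [n]$, not necessarily distinct, let $F(i,j)$ be a subset of $[n]$ of size at most $d$.
Then there is $I \subseteq [n]$ with $|I|=q$ such that $F(i,j) \cap I \subseteq \{i,j\}$ for all $i,j \in I$.
\end{lemma}

\begin{pf}
Choose a $q$-subset $I$ uniformly at random.
The expected number of triples $i,j,h \in I$ with $h \in F(i,j)-\{i,j\}$ is at most $dn^2(q/n)^3+dn(q/n)^2<1$.
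\end{pf}

When we apply this lemma, the sets $F(i,j)$ that we do not specify are empty.

\subsection{Splicing paths}

The next lemma is a variant of Pym's linkage theorem \cite{pym}.
Its proof is the stable matching argument of Gale and Shapley \cite{gs}, which has been used to reroute paths in \cite{chr,dt}.

\begin{lemma} \label{splice}
Let $P_1,\dots,P_n$ be disjoint paths starting in $X$, and let $Q_1,\dots,Q_n$ be disjoint paths ending in $Y$, with $P_i \cap Q_i \neq \emptyset$ for every $i$.
Then there are at least $n/2$ disjoint $X$-$Y$ paths, each consisting of an initial segment of some $P_i$ and a terminal segment of some $Q_j$, with no $P_i$ and no $Q_j$ used twice.
\end{lemma}

\begin{pf}
Consider a set of pairs $(P_i,Q_j)$, using each path at most once, together with a vertex $v_{ij} \in P_i \cap Q_j$ for each pair.
Let $T$ be the union of the segments $v_{ij}Q_j$ and the unused paths $Q_j$.
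We require that each segment $P_iv_{ij}$ meets $T$ only in $v_{ij}$.
The empty set of pairs qualifies.
Make the choice so that $|T|$ is minimum and, subject to this, the number of pairs is maximum.
The paths $P_iv_{ij} \cup v_{ij}Q_j$ are disjoint, so it suffices to show that $P_i$ or $Q_i$ is used for every $i$.

If neither is used, then $P_i$ meets $T$.
Let $v$ be its first vertex in $T$, say $v \in Q_j$.
Add the pair $(P_i,Q_j)$ with $v_{ij}=v$, and drop the old pair $(P_h,Q_j)$ if there is one.
The set $T$ does not grow, so the requirement still holds.
If a pair was dropped, then $T$ has lost $v_{hj}$, because $v_{hj} \neq v$.
Otherwise we have gained a pair.
Both contradict our choice.
\end{pf}

\section{Disjoint paths with remote ends} \label{sec:remote}

Rerouting changes which ends are paired, so we need all first vertices to be far from all last vertices.
Call a family of disjoint $X$-$Y$ paths \emph{$\ell$-remote} if the first vertex of each is at distance at least $\ell$ from the last vertex of each (including itself).
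The following lemma holds in every graph, and for $\ell=0$ it is immediate from Menger's theorem.
See Marx and Wollan \cite{mw} for a general theorem on packing paths with prescribed pairs of ends.

\begin{lemma} \label{remote}
Let $X,Y,W \subseteq V(G)$.
If $G-W$ contains no $\ell$-remote family of $n$ $X$-$Y$ paths, then there is a set $C$ of at most $5n$ vertices such that $W \cup N^{\leq \ell}[C]$ meets all $(\ell,X,Y)$-paths.
\end{lemma}

\begin{pf}
All paths in this proof lie in $G-W$.
Let $P_1,\dots,P_\nu$ be a largest $\ell$-remote family, so $\nu<n$.
Let $D$ be the union of these paths, and let $X_0$ and $Y_0$ be the sets of their first and last vertices.
A vertex \emph{reaches} $v \in D$ if it is joined to $v$ by a path that meets $D$ only in $v$.

For each $i$, choose $x_i \in X$ with $\dist(x_i,Y_0) \geq \ell$ that reaches a vertex $u_i$ as late on $P_i$ as possible, and let $X_1=X_0 \cup \{x_1,\dots,x_\nu\}$.
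Next, for each $i$, choose $y_i \in Y$ with $\dist(y_i,X_1) \geq \ell$ that reaches a vertex $w_i$ as early on $P_i$ as possible, and let $Y_1=Y_0 \cup \{y_1,\dots,y_\nu\}$.
These choices are possible, since the ends of $P_i$ are candidates.

As $\dist(X_1,Y_1) \geq \ell$, there are no $\nu+1$ disjoint $X_1$-$Y_1$ paths.
So some set $S$ of $\nu$ vertices meets all $X_1$-$Y_1$ paths, and $S$ consists of one vertex $s_i$ from each $P_i$.
The vertex $s_i$ is not before $u_i$ on $P_i$, since otherwise we could go from $x_i$ to $u_i$ and along $P_i$ to $Y_0$ avoiding $S$.
Similarly, $s_i$ is not after $w_i$.

Let $C=X_1 \cup Y_1 \cup S$, and suppose that an $(\ell,X,Y)$-path $Q$ avoids $W \cup N^{\leq \ell}[C]$.
By the maximality of $\nu$, the path $Q$ meets $D$.
Let $u \in P_i$ and $w \in P_j$ be its first and last vertices in $D$.
The first vertex of $Q$ was a candidate for $x_i$, so $u$ is not after $u_i$.
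Since $u \neq s_i$, it follows that $u$ is before $s_i$.
Likewise $w$ is after $s_j$.
Hence $P_iu \cup Q \cup wP_j$ contains an $X_1$-$Y_1$ path avoiding $S$, a contradiction.
\end{pf}

\section{Scattering paths outside a few balls} \label{sec:scatter}

In Sections \ref{sec:scatter} and \ref{sec:hubs}, we fix $t \geq 2$, and $G$ is a $K_t$-minor free graph.
The numbers provided by the lemmas may depend on $t$ but not on $G$.

The next lemma is an analog for paths of the theorem of Atserias, Dawar and Kolaitis \cite{adk} that graphs with an excluded minor are almost wide.
The second half of its proof is the familiar combination of random sampling and Voronoi cells; compare \cite{bousquet,cs}.

\begin{lemma} \label{scatter}
For any $m \geq 1$ and $\rho \geq 0$, there is $n$ such that among any $n$ disjoint paths in $G$ there are $m$ paths for which some $Z \subseteq V(G)$ with $|Z|<t$ satisfies the following.
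\begin{enumerate}
\item Every vertex of $Z$ is within distance $\rho$ of each of the $m$ paths.
\item Every vertex within distance $\rho$ of two of the $m$ paths lies in $N^{\leq 2\rho}[Z]$.
\end{enumerate}
\end{lemma}

\begin{pf}
By Ramsey's theorem, there is $q$ such that every graph on $q$ vertices has a clique of size $t$ or a stable set of size $m$.
Choose $n_t>2t^4(\rho+1)$ and $n_j>2q^3n_{j+1}$ for $j=t-1,\dots,0$, and let $n=n_0$.
Let $Z$ be a largest set of at most $t$ vertices, pairwise at distance greater than $2\rho$, such that some $n_{|Z|}$ of the given paths are each within distance $\rho$ of every vertex of $Z$.
(The empty set qualifies.)
Call these paths $P_1,\dots,P_{n_{|Z|}}$.

Suppose that $|Z|=t$.
Fix a shortest path from each $z \in Z$ to each $P_i$, and let $F(i,i)$ be the set of indices $h$ such that $P_h$ meets one of the $t$ shortest paths to $P_i$.
Then $|F(i,i)| \leq t(\rho+1)$.
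By Lemma \ref{free}, there is a set $I$ of $t$ indices such that the shortest paths to $P_i$ avoid $P_h$ for all distinct $i,h \in I$.
In particular, no $z \in Z$ lies on any $P_h$ with $h \in I$.
For each $z \in Z$, take the union of its shortest paths to the paths $P_i$ with $i \in I$, with their last vertices removed.
These $t$ connected sets are disjoint, as they lie in the disjoint balls $N^{\leq \rho}[z]$, and each is disjoint from and adjacent to every $P_i$ with $i \in I$.
So $G$ has a $K_{t,t}$-minor and hence a $K_t$-minor, a contradiction.

Thus $|Z|<t$.
By the choice of $Z$, every vertex outside $N^{\leq 2\rho}[Z]$ is within distance $\rho$ of fewer than $n_{|Z|+1}$ of the paths $P_i$.
Say that distinct $i$ and $j$ \emph{conflict} if some vertex $v_{ij}$ outside $N^{\leq 2\rho}[Z]$ is within distance $\rho$ of both $P_i$ and $P_j$.
In that case, let $F(i,j)$ be the set of indices $h$ with $\dist(v_{ij},P_h) \leq \rho$.
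Let $I$ be a set of $q$ indices given by Lemma \ref{free}.
If $I$ contains $m$ indices with no conflict, we are done.
Otherwise it contains a set $J$ of $t$ pairwise conflicting indices.

Assign each vertex of the component containing the paths $P_i$ with $i \in J$ to the nearest of these paths, breaking ties in favor of the smaller index.
The cell of $P_i$ contains $P_i$, and it is connected because shortest paths from its vertices to $P_i$ stay in it.
Let $i,j \in J$ be distinct, and let $u$ lie on a shortest path from $v_{ij}$ to $P_i$.
For $h \in J-\{i,j\}$ we have $\dist(v_{ij},P_h)>\rho$, and so
\[
\dist(u,P_h)>\rho-\dist(u,v_{ij}) \geq \dist(u,P_i).
\]
Hence $u$ is in the cell of $P_i$ or of $P_j$.
The same holds along a shortest path from $v_{ij}$ to $P_j$, so these two cells are adjacent.
The $t$ cells therefore form a $K_t$-minor, a contradiction.
\end{pf}

As a consequence, two scattered families can be concatenated with no loss of distance.

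\begin{lemma} \label{glue}
For any $k \geq 1$ and $\rho \geq 0$, there is $g$ such that the following holds.
Let $S_1,\dots,S_g$ be $\rho$-scattered connected sets each meeting $X$, and let $T_1,\dots,T_g$ be $\rho$-scattered connected sets each meeting $Y$.
If $S_i \cap T_i \neq \emptyset$ for every $i$, then there are $k$ $\rho$-scattered $X$-$Y$ paths.
\end{lemma}

\begin{pf}
Let $g=2n$, where $n$ is given by Lemma \ref{scatter} for $m=k+2$ and $\rho$.
Take a path $P_i$ in $S_i$ from $X$ to a vertex of $S_i \cap T_i$, and a path $Q_i$ in $T_i$ from that vertex to $Y$.
Lemma \ref{splice} gives $n$ disjoint $X$-$Y$ paths.
Every vertex is within distance $\rho$ of at most one $P_i$ and at most one $Q_j$, and hence of at most two of these $n$ paths.
Apply Lemma \ref{scatter} to them.
As $m \geq 3$, Statement 1 forces $Z=\emptyset$, and then Statement 2 says that the $m$ paths are $\rho$-scattered.
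\end{pf}

\section{Routing through hubs} \label{sec:hubs}

\subsection{Hubs joined to a common target}

The following is the main lemma of the paper.

\begin{lemma} \label{one_hub}
For any $k \geq 1$ and $\rho \geq 0$, there is $n$ such that the following holds.
Let $B_1,\dots,B_n$ be $\rho$-scattered connected sets, each meeting $X$ and each $(n,3\rho)$-joined to $Y$.
Then there are $k$ $\rho$-scattered $X$-$Y$ paths.
\end{lemma}

\begin{pf}
Let $g$ be given by Lemma \ref{glue}.
By Ramsey's theorem, there is $q$ such that every 2-coloring of the triples of a $q$-set has a monochromatic subset of size $k+g$.
Let $n>k+2gq^3$, and suppose that the required paths do not exist.
Then fewer than $k$ of the sets $B_i$ meet $Y$, and we discard those.
Each remaining $B_i$ has a family $\PP_i$ of $n$ $3\rho$-scattered $B_i$-$Y$ paths.

Two sets are \emph{close} if their distance is at most $2\rho$.
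A set \emph{crosses} $\PP_j$ if it is close to at least $g$ members of $\PP_j$.

\medskip

\noindent{\bf Claim 1:} No $\PP_j$ is crossed by each of $g$ $\rho$-scattered connected sets that meet $X$.

\noindent{\bf Proof of Claim 1:}
Otherwise, greedily assign to these $g$ sets distinct members of $\PP_j$ close to them.
Enlarge each assigned member by a path of length at most $2\rho$ to its set.
The enlarged members are pairwise at distance greater than $6\rho-4\rho=2\rho$, so Lemma \ref{glue} gives the required paths.
$\Box$

\medskip

In particular, each $\PP_j$ is crossed by fewer than $g$ of the sets $B_i$.
By Lemma \ref{free}, with $F(j,j)=\{i: B_i \text{ crosses } \PP_j\}$, there is a set $I$ of $q$ indices such that $B_i$ does not cross $\PP_j$ for any distinct $i,j \in I$.

For each $i \in I$, choose $P_i \in \PP_i$ uniformly and independently at random, and let $S_i=B_i \cup P_i$.
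For $j \in I-\{i\}$, let $S_{ij}$ be the union of $B_i$ and the shortest initial segment of $P_i$ for which this union crosses $\PP_j$.
If there is no such segment, let $S_{ij}=S_i$.

\medskip

\noindent{\bf Claim 2:} For some choice of the paths $P_i$, the set $S_{ij}$ is not close to $S_j$ for any distinct $i,j \in I$.

\noindent{\bf Proof of Claim 2:}
The set $B_i$ does not cross $\PP_j$, and each vertex is close to at most one member of $\PP_j$.
So $S_{ij}$ is close to at most $g$ members of $\PP_j$.
Since $S_{ij}$ is determined by $P_i$, it is close to $P_j$ with probability at most $g/n$.
As $gq^2<n$, there is a choice in which $S_{ij}$ is not close to $P_j$ for any distinct $i,j \in I$.
Then $S_{ij}$ is not close to $B_j$ either: $B_j$ is not close to $B_i$, and $B_j \subseteq S_{ji}$ is not close to $P_i$.
$\Box$

\medskip

Fix such a choice.
For $a<b<c$ in $I$, one of $S_{ba}$ and $S_{bc}$ contains the other; color the triple according to whether $S_{ba} \subseteq S_{bc}$.
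Let $J \subseteq I$ be monochromatic with $|J|=k+g$.
After reversing the order of the indices if necessary, we have $S_{ba} \subseteq S_{bc}$ for all $a<b<c$ in $J$.

Let $a$ be the first element of $J$.
For $b<c$ in $J-\{a\}$, we have $S_{ba} \subseteq S_{bc}$ and $S_{ca} \subseteq S_c$, so $S_{ba}$ is not close to $S_{ca}$ by Claim 2.
Thus the $k+g-1$ sets $S_{ba}$ with $b \in J-\{a\}$ are $\rho$-scattered.
They are connected and meet $X$, so by Claim 1 at least $k$ of them do not cross $\PP_a$.
Each such $S_{ba}$ equals $S_b$ and therefore contains an $X$-$Y$ path, a contradiction.
\end{pf}

\subsection{From hubs to hubs}

Applying Lemma \ref{one_hub} at most twice, we can also make the paths end in distinct hubs.

\begin{lemma} \label{two_hubs}
For any $k \geq 1$ and $\rho \geq 0$, there is $n$ such that the following holds.
Let $B_1,\dots,B_n$ and $B_1',\dots,B_n'$ be two $3\rho$-scattered families of connected sets, where each $B_i$ meets $X$ and is $(n,9\rho)$-joined to $B_i'$.
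Then there are $k$ $\rho$-scattered paths that start in $X$ and end in $k$ distinct sets $B_i'$.
\end{lemma}

\begin{pf}
Let $b$ and $b'$ be given by Lemma \ref{one_hub} for $(k,\rho)$ and for $(kb,3\rho)$, respectively, and let $n=b+b'$.
Call $B_i'$ \emph{rich} if it is $(b,3\rho)$-joined to $X$.
If there are $b$ rich sets, let $A$ consist of one vertex from each.
Lemma \ref{one_hub} gives $k$ $\rho$-scattered $A$-$X$ paths, and their reverses are as required.

Otherwise, let $Y$ be the union of the sets $B_i'$ that are not rich.
At least $b'$ of the sets $B_i$ are $(n,9\rho)$-joined to $Y$, so Lemma \ref{one_hub} gives $kb$ $3\rho$-scattered $X$-$Y$ paths.
Fewer than $b$ of them end in any one set that is not rich, so they end in at least $k$ distinct sets.
\end{pf}

\subsection{Chains of hubs}

\begin{lemma} \label{chains}
For any $k \geq 1$ and $\rho \geq 0$, there is $n \geq k$ such that the following holds.
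Let $X,Y \subseteq V(G)$, and let $B_i^p$, for $i \in [n]$ and $p \in [t]$, be connected sets such that
\begin{enumerate}
\item for each $p$, the sets $B_1^p,\dots,B_n^p$ are $3\rho$-scattered, and
\item for each $i$, any two consecutive terms of $X,B_i^1,\dots,B_i^t,Y$ are $(n,9\rho)$-joined.
\end{enumerate}
Then there are $k$ $\rho$-scattered $X$-$Y$ paths.
\end{lemma}

\begin{pf}
Let $k_{t+1}=k$.
For $p=t,\dots,1$, let $g_p$ be given by Lemma \ref{glue} for $(k_{p+1},\rho)$, and let $k_p \geq k_{p+1}$ be at least the numbers given by Lemmas \ref{one_hub} and \ref{two_hubs} for $(g_p,\rho)$.
Let $n \geq k_1$ be at least the number given by Lemma \ref{one_hub} for $(k_1,\rho)$.

We show by induction on $p \in [t]$ that there are $k_p$ $\rho$-scattered paths that start in $X$ and end in distinct sets $B_i^p$.
For $p=1$, apply Lemma \ref{one_hub} to get paths to $X$ from a set consisting of one vertex of each $B_i^1$, and reverse them.

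Suppose that we have such paths for some $p<t$, and let $A$ be the set of their last vertices.
Apply Lemma \ref{two_hubs} to the $k_p$ sets $B_i^p$ that meet $A$ and the corresponding sets $B_i^{p+1}$.
We get $g_p$ $\rho$-scattered paths from $A$ to distinct sets $B_i^{p+1}$; let $A'$ be the set of their last vertices.
The new paths start at the ends of distinct old paths, so Lemma \ref{glue} gives $k_{p+1}$ $\rho$-scattered $X$-$A'$ paths.
These end in distinct sets $B_i^{p+1}$, which completes the induction.

Finally, for $p=t$, Lemma \ref{one_hub} gives $g_t$ $\rho$-scattered $A$-$Y$ paths, and Lemma \ref{glue} gives $k$ $\rho$-scattered $X$-$Y$ paths in the same way.
\end{pf}

\section{Minor-closed families} \label{sec:main}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $t=\max\{|V(H)|,2\}$, so that $G$ is $K_t$-minor free.
Let $\rho=\lfloor r/2 \rfloor$ and $R=9\rho$.
Note that $\rho$-scattered paths are pairwise at distance at least $r$.
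Let $n$ be given by Lemma \ref{chains} for $(k,\rho)$, let $m=t^tn$, and let $n'$ be given by Lemma \ref{scatter} for $(m,R)$.
Define $f(k,r)=n(t+2m)+5n'$.
Assume that no $(f(k,r),\max\{36r,\ell\})$-centered set meets all $(\ell,X,Y)$-paths.

For $i=1,\dots,n$ in turn, we construct a family $\PP_i$ of $m$ paths and a set $Z_i$ of fewer than $t$ vertices.
We write $X_i$ and $Y_i$ for the sets of first and last vertices of the paths in $\PP_i$.
By our assumption and Lemma \ref{remote}, there is an $\ell$-remote family of $n'$ $X$-$Y$ paths avoiding
\[
\bigcup_{j<i}\left(N^{\leq 36r}[Z_j] \cup N^{\leq \ell}[X_j \cup Y_j]\right).
\]
Apply Lemma \ref{scatter} with radius $R$ to this family, and let $\PP_i$ and $Z_i$ be the outcome.
If $Z_i=\emptyset$, then $\PP_i$ is $R$-scattered and we are done.
So we may assume that every $Z_i$ is non-empty.

Let $X^*=\bigcup_i X_i$ and $Y^*=\bigcup_i Y_i$.
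By construction $\dist(X^*,Y^*) \geq \ell$, so every $X^*$-$Y^*$ path is an $(\ell,X,Y)$-path.
It therefore suffices to verify the hypotheses of Lemma \ref{chains} for $X^*$ and $Y^*$.
The \emph{hubs} of $\PP_i$ are the balls $N^{\leq 3R+1}[z]$ with $z \in Z_i$.

\medskip

\noindent{\bf Claim 1:} For $j<i$, every hub of $\PP_j$ is at distance greater than $6\rho$ from every hub of $\PP_i$.

\noindent{\bf Proof of Claim 1:}
Each vertex of $Z_i$ is within distance $R$ of a path that avoids $N^{\leq 36r}[Z_j]$.
So the distance between the hubs is greater than $36r-R-2(3R+1)=36r-63\rho-2$.
This is at least $6\rho$, as $\rho=\lfloor r/2 \rfloor$ and $r \geq 1$.
$\Box$

\medskip

\noindent{\bf Claim 2:} For each $i$, there are hubs $B_i^1,\dots,B_i^t$ of $\PP_i$, not necessarily distinct, such that any two consecutive terms of $X^*,B_i^1,\dots,B_i^t,Y^*$ are $(n,R)$-joined.

\noindent{\bf Proof of Claim 2:}
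Let $U=N^{\leq 3R}[Z_i]$.
By Statement 2 of Lemma \ref{scatter}, the sets $P-U$ with $P \in \PP_i$ are $R$-scattered.
By Statement 1, every $P \in \PP_i$ meets $U$.
List the vertices of $P \cap U$ in their order along $P$, and replace each by a hub whose center is within distance $3R$ of it.
This hub contains the vertex and all its neighbors.
Putting $X^*$ in front and $Y^*$ at the end, we get a sequence in which any two consecutive terms intersect or are joined by a subpath of $P-U$.

This property is preserved if we delete everything after one occurrence of a hub up to and including a later occurrence, or if we repeat a hub.
So we may assume that the sequence has exactly $t$ terms between $X^*$ and $Y^*$.
There are at most $t^t$ such sequences, so some $n$ paths of $\PP_i$ give the same one.
This sequence is as required.
$\Box$

\medskip

By Claims 1 and 2, Lemma \ref{chains} gives $k$ $\rho$-scattered $X^*$-$Y^*$ paths.
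This proves Theorem \ref{main}.
\enspace\vrule height5pt depth0pt width5pt

\section{Quasi-isometry} \label{sec:quasi}

In this section we deduce Theorem \ref{spaces}.
We follow the plan of Liu \cite{liu}: rescale the space, and pass to an unweighted graph by a quasi-isometry.
To construct that graph, we use the shortcut partitions of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than.
The following is \cite[Theorem 1.2]{cclmst}, applied with $\varepsilon$ equal to the reciprocal of the diameter to each component of diameter greater than $1$.

\begin{theorem}[\cite{cclmst}] \label{shortcut}
For every $t$ there is $h$ such that the vertices of any finite $K_t$-minor free weighted graph can be partitioned into connected sets of diameter at most $1$ with the following property: after these sets are contracted, the images of any two vertices at distance at most $2$ are joined by a path with at most $h$ edges.
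\end{theorem}

\begin{lemma} \label{unweighted}
For every $t \geq 4$ there is $\lambda$ such that every locally finite $K_t$-minor free metric graph has a $(\lambda,\lambda)$-quasi-isometry to a $K_t$-minor free graph.
\end{lemma}

\begin{pf}
Let $M$ be the metric graph of a weighted graph $G$, and let $G^-$ be obtained from $G$ by deleting the edges of length greater than $1$.
The conclusion of Theorem \ref{shortcut} holds for $G^-$ by compactness.
Indeed, each vertex has only finitely many possible parts, and each requirement on the partition involves only a ball of radius $2h+3$, which is finite.

Subdivide each edge of $G$ of length $s>1$ into $\lceil s \rceil$ equal pieces, which have length in $(1/2,1]$.
Then contract the parts of the partition and forget the lengths.
The resulting graph $\Gamma$ is a minor of a subdivision of $G$, so it is $K_t$-minor free as $t \geq 4$.
Map each point of $M$ to the image in $\Gamma$ of a nearest vertex of the subdivision.
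This map is onto, and points with equal or adjacent images are at distance at most $4$.
If two points are at distance less than $1$, then their nearest vertices are joined by a path of length less than $2$.
This path consists of at most three pieces of long edges and at most four paths of $G^-$, so the images are at distance at most $4h+3$.
Applying these two bounds along paths shows that $\lambda=4h+4$ works.
\end{pf}

\noindent{\bf Proof of Theorem \ref{spaces}.}
The case of a weighted graph follows from that of its metric graph.
Indeed, a curve between two vertices contains a path between them, and a ball centered inside an edge can be replaced by the balls of the same radius centered at the two ends of that edge.
So let $(W,d)$ be a length space.

Divide all distances, in $W$ and in the metric graph, by $r+\ell+a$.
Now $r,\ell,a \leq 1$, and we seek balls of bounded radius, where ``bounded'' means bounded in terms of $H$ and $m$.
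Call $(x,y) \in X \times Y$ \emph{admissible} if $d(x,y) \geq \ell$ (or if $x \neq y$, for the last statement of the theorem).
Every pair with $d(x,y)>1$ is admissible.

Let $t=\max\{|V(H)|,4\}$.
By Lemma \ref{unweighted}, there is a $(\lambda,\lambda)$-quasi-isometry $\phi$ from $W$ to a $K_t$-minor free graph $\Gamma$, for a bounded integer $\lambda$.
There is a bounded integer $\mu$ such that the following hold for all $x,y \in W$.
\begin{itemize}
\item[(i)] For every path $P$ in $\Gamma$ from $\phi(x)$ to $\phi(y)$, there is a path $Q$ in $W$ from $x$ to $y$ with $\phi(Q) \subseteq N^{\leq \mu}[P]$.
\item[(ii)] For every path $Q$ in $W$ from $x$ to $y$, there is a path $P$ in $\Gamma$ from $\phi(x)$ to $\phi(y)$ with $P \subseteq N^{\leq \mu}[\phi(Q)]$.
\end{itemize}
For (i), choose for each vertex of $P$ a point whose image is within distance $\lambda$ of it, and join $x$, these points and $y$ in order by paths of bounded length.
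For (ii), cut $Q$ into pieces of length at most $1$, and join the images of the ends of each piece by a shortest path.

Let $\ell'=2\lambda+1$ and $r'=2\mu+\ell'$.
Points whose images are at distance at least $\ell'$ are at distance greater than $1$.
Apply Theorem \ref{main} to $\Gamma$, $\phi(X)$ and $\phi(Y)$ with parameters $k,r',\ell'$.
If it gives $k$ paths, then (i) gives $k$ paths in $W$ with admissible ends that are pairwise at distance at least $1$, and we are done.
Otherwise there is $Z \subseteq V(\Gamma)$, of size depending only on $H,m,k$, such that $N^{\leq 36r'}[Z]$ meets all $(\ell',\phi(X),\phi(Y))$-paths.
Let $L=\lambda(\ell'+\lambda)$.
Points at distance at least $L$ have images at distance at least $\ell'$.
So by (ii), every $(L,X,Y)$-path in $W$ meets one of the sets $\phi^{-1}(N^{\leq 36r'+\mu}[z])$ with $z \in Z$, and these sets have bounded diameter.

It remains to treat the admissible pairs with $d(x,y)<L$.
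Greedily choose paths of length less than $L$ with admissible ends, pairwise at distance at least $1$.
If we find $k$ paths, we are done.
Otherwise, every admissible pair $(x,y)$ with $d(x,y)<L$ is joined by a path of length less than $L$ that comes within distance $1$ of a chosen path.
Then $x$ is within distance $2L+1$ of the first point of that chosen path.
So fewer than $k$ further balls of radius $2L+1$ meet all the remaining paths.
\enspace\vrule height5pt depth0pt width5pt

\section{Concluding remarks} \label{sec:remarks}

In the proof of Theorem \ref{main}, the excluded minor is used only through Lemma \ref{scatter}, which is also the only source of the dependence of $f$ on $r$.
The function $f$ that we obtain is very large, since Ramsey's theorem is iterated a number of times proportional to $|V(H)|$.

The constant $36$ does not depend on $H$ because Lemma \ref{glue} loses no distance, so the losses in Lemma \ref{two_hubs} do not accumulate along a chain.
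In view of the result of \cite{bpp} for surfaces, it is natural to ask how far this constant can be lowered.

\begin{question}
Does Theorem \ref{main} hold with $36r$ replaced by $r$?
\end{question}

\end{document}
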